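\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Exact AdS black holes with scalar hair in Einstein-Weyl gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static field equations of Einstein-Weyl gravity with a minimally coupled, self-interacting scalar field by quadratures. In conformal-to-Kundt coordinates the problem reduces to one linear first-order equation, and the potential is reconstructed from its solution. For every Weyl coupling $\beta>0$, every $\Lambda<0$, every horizon value $Q>0$ of the scalar and every horizon radius outside a discrete subset of $(0,\sqrt{2\beta})$, we prove that a generating polynomial yields an exact spherical AdS black hole with a real scalar field. This covers the parameter values for which only a fourth-order homotopy approximation was available. We also give an explicit spherical family, and a rational family with hyperbolic horizons that extends the Mart\'inez-Troncoso-Zanelli black hole to finite $\beta$.
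\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Terms quadratic in the curvature make gravity renormalizable \cite{Stelle}, and they also change its black holes. Einstein-Weyl gravity has a second branch of static vacuum black holes, first found numerically \cite{LPPS}. Conformal-to-Kundt coordinates give power series for these solutions, with or without a cosmological constant \cite{Podolsky,Pravda}, and one of them now has a computer-assisted existence proof \cite{GJ}.

In general relativity, many exact black holes with scalar hair are known. Most are obtained by choosing one function and reconstructing the potential afterwards \cite{BL,Cadoni,Anabalon}. The Mart\'inez-Troncoso-Zanelli (MTZ) black hole \cite{MTZ} is a well-known exact example with AdS asymptotics. Much less is known once the Weyl term is present. Hairy solutions have been computed numerically \cite{Sultana20,Wang}, and the exact black holes of Ref.~\cite{Caceres} require this term to be absent.

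The closest work combines the minimal geometric deformation (MGD) \cite{Ovalle} with the homotopy analysis method. Sultana used it with a Schwarzschild seed \cite{Sultana21}. Zhang, Li, Zou and Zhang \cite{ZLZZ} used it with a Schwarzschild-AdS seed. They obtained a fourth-order approximation and a reconstructed potential for
\begin{equation}
\beta=\tfrac12,\qquad \Lambda=-0.06,\qquad r_0=1,\qquad Q\equiv\phi(r_0)=1,
\label{point}
\end{equation}
where $r_0$ is the horizon radius. Its accuracy was assessed through residuals, which do not show that an exact solution exists.

Here we replace this approximation by exact solutions. We use the coordinates of Refs.~\cite{Podolsky,Pravda} and the reconstruction idea of Refs.~\cite{BL,Cadoni,Anabalon}. The key observation is that the equation for the conformal factor stays linear and of first order when the Weyl term is included. The main difficulty is then to make the scalar field real on the whole exterior. Theorem~\ref{main} achieves this for all $\beta>0$, $\Lambda<0$, $Q>0$ and all but a discrete set of radii, including the values (\ref{point}). To our knowledge these are the first exact spherical hairy black holes of this theory.

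Section~\ref{se2} reduces the field equations and explains why we do not keep the MGD ansatz. Section~\ref{se3} gives the closed-form solution, two explicit families and the main theorem. We discuss the results in Sec.~\ref{conc}. Three lemmas are proved in the Appendix.

\section{Static solutions of Einstein-Weyl-scalar gravity}
\label{se2}

We consider the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left[R-2\Lambda-\beta C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-(\partial\phi)^2-2V(\phi)\right],\qquad \Lambda=-\frac{3}{L^2}.
\end{equation}
Its field equations are
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}-4\beta B_{\mu\nu}
=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+V\right],
\qquad \Box\phi=\frac{dV}{d\phi},
\end{equation}
where $B_{\mu\nu}$ is the Bach tensor. The stress tensor is normalized as in Ref.~\cite{ZLZZ}, and the $\Lambda$ term has the sign required by the seed metric used there.

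Let $d\Sigma_k^2$ be a surface of constant curvature $k=\pm1$. A static metric with this symmetry can be written as
\begin{equation}
ds^2=W(x)\left[-H(x)\,dt^2+\frac{dx^2}{H(x)}+d\Sigma_k^2\right].
\label{metric}
\end{equation}
The areal radius is $r=\sqrt W$, and a prime denotes $d/dx$. The metric in brackets is a direct product with scalar curvature $2k-H''$ and squared Weyl tensor $(2k-H'')^2/3$. Up to a total derivative, the reduced Lagrangian is therefore
\begin{equation}
\mathcal L=W(2k-H'')+\frac{3HW'^2}{2W}-\frac{\beta}{3}(2k-H'')^2-WH\phi'^2-2W^2(\Lambda+V).
\end{equation}
We vary $H$ and $W$. We also vary the radial lapse suppressed in Eq.~(\ref{metric}), which sets the Ostrogradsky energy of $\mathcal L$ to zero. With
\begin{equation}
\cB=H'H'''-\tfrac12H''^2+2,\qquad \cB'=H'H'''',
\end{equation}
the $H$, lapse and $W$ equations read
\begin{align}
\sigma\equiv W\phi'^2&=\frac{3W'^2}{2W}-W''-\frac{2\beta}{3}H'''',\label{sig}\\
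2W^2(\Lambda+V)&=2kW-H'W'-\frac{3HW'^2}{2W}+H\sigma-\frac{2\beta}{3}\cB,\label{pot}\\
4W^2(\Lambda+V)&=W(2k-H'')+\frac{3HW'^2}{2W}-3(HW')'-H\sigma.\label{Weq}
\end{align}
For $k=1$ and constant $\phi$ they agree with Eqs.~(25)--(27) of Ref.~\cite{Pravda}, where $\mathcal H=-H$. The two independent components of the Bach tensor are proportional to $HH''''$ and $\cB$ \cite{Pravda}.

Subtracting twice Eq.~(\ref{pot}) from Eq.~(\ref{Weq}) and using Eq.~(\ref{sig}), we obtain
\begin{equation}
(WH')'+2kW=S,\qquad S\equiv2\beta HH''''+\frac{4\beta}{3}\cB.
\label{master}
\end{equation}
The source $S$ depends on $H$ alone, so this is a linear first-order equation for $W$.

Conversely, suppose that $W>0$ solves Eq.~(\ref{master}) and that the right side of Eq.~(\ref{sig}) is positive. Then Eq.~(\ref{sig}) defines a monotonic real field $\phi$, and Eq.~(\ref{pot}) defines a single-valued potential $V(\phi)$. The scalar equation follows from the Bianchi identity, since $\phi'\ne0$. Thus every solution with $\phi'\neq0$ is generated by the one function $H$, and it remains to choose $H$ so that $W$ and $\sigma$ are positive.

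The Schwarzschild-AdS black hole, with $f(r)=1-2M/r+r^2/L^2$, is the case
\begin{equation}
H_0=h+x^2-\tfrac23x^3,\qquad W=\frac{C}{x^2},\qquad C=9M^2,\qquad h=\frac{C}{L^2},
\label{seed}
\end{equation}
after a rescaling of $t$. Infinity is at $x=0$, the photon sphere is at $x=1$, and the horizon is at $x=X\equiv3M/r_0>3/2$.

The MGD ansatz of Ref.~\cite{ZLZZ} keeps $g_{tt}=-f$ and sets $g^{rr}=f+\alpha\mu\equiv f\chi$. With $u=1/r$, this means
\[
W=u^{-2},\qquad H=L^{-2}+u^2-2Mu^3,\qquad u'^2=\chi.
\]
Direct substitution gives
\begin{align*}
(WH')'+2W&=(u^{-1}-3M)\chi_u-2(\chi-1)u^{-2},\\
\cB&=2(1-\chi^2)+H_uH_{uu}\chi\chi_u+H_u^2\left(\tfrac12\chi\chi_{uu}-\tfrac18\chi_u^2\right),
\end{align*}
and $H''''=\cB_u/H_u$. Suppose that $\chi-1\simeq\chi_0u^s$ with $\chi_0\ne0$ and $s>0$, and that this relation can be differentiated three times. At leading order Eqs.~(\ref{master}) and (\ref{sig}) become
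\begin{equation}
s-2=\frac{2\beta}{L^2}\,s(s-1)(s+2),\qquad \phi'^2\simeq s\chi_0u^{s-2}.
\label{indicial}
\end{equation}
A tail $\phi\propto1/r$ needs $s=2$, which is impossible for $\beta\ne0$. A tail $\mu\propto1/r$ needs $s=3$, hence $L^2=60\beta$, whereas the values (\ref{point}) give $L^2=100\beta$. The tails $\phi\simeq1.39/r$ and $\mu\simeq0.874/r$ of the approximation in Ref.~\cite{ZLZZ} therefore cannot be those of an exact solution. To obtain $1/r$ hair, $g_{tt}$ must be deformed as well.

\section{Exact solutions}
\label{se3}

\subsection{Closed form for spherical horizons}

We set $k=1$, $v=x^2W$ and $\vt=x\,d/dx$. Choose constants $h,C>0$, an exponent $\Delta>0$ with $\Delta\neq\frac12$, and a polynomial $P$. Define
\begin{equation}
G=x^{2\Delta-2}P(x),\qquad g=1-\frac{x}{2(1-x)}\int_x^1G\,dt,\qquad H=h+\int_0^x2t(1-t)g\,dt.
\label{Hdef}
\end{equation}
Then $H$ is a cubic plus $x^{2\Delta+2}$ times a polynomial. In particular, it is a polynomial for $\Delta=1$. We have
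\[
(H'/x^2)'=G-2/x^2,\qquad H''''=(x^3G)''/x,\qquad \cB=\int_0^xH'H''''\,dt.
\]
Equations (\ref{master}) and (\ref{sig}) become
\begin{align}
2(1-x)g\,\vt v&=x^2(S-Gv),\label{veq}\\
x^4\sigma&=\frac{3(\vt v)^2}{2v}-(\vt+1)\vt v-\frac{2\beta}{3}x^4H''''.\label{sigv}
\end{align}
Equation (\ref{veq}) is singular at the photon sphere $x=1$. A smooth solution with $v(1)=C$ requires the algebraic condition
\begin{equation}
S(1)=C\,G(1).
\label{cond}
\end{equation}

\begin{proposition}
\label{closed}
Suppose that Eq.~(\ref{cond}) holds, that $G(1)<1$, and that $g>0$ on $[0,x_H]$, where $x_H>1$ is a zero of $H$. Put
\[
\nu=\frac{G(1)}{2-G(1)},\qquad
\omega(x)=\exp\int_x^1\left(\frac{tG}{2g}-\nu\right)\frac{dt}{1-t},\qquad
T=\frac{xS}{2g\omega}.
\]
Then Eq.~(\ref{veq}) has the solution
\begin{equation}
v(x)=\omega(x)\left\{C-\int_0^1\frac{T(1-t+tx)-T(1)}{t^{1+\nu}}\,dt\right\}.
\label{vsol}
\end{equation}
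If $v$ and $x^{4-2\Delta}\sigma$ are positive on $[0,x_H]$, then the metric (\ref{metric}), the field $\phi=\int_0^x\sqrt{\sigma/W}\,dt$ and the potential (\ref{pot}) form an exact asymptotically AdS black hole. It is analytic on and outside a nondegenerate horizon, and
\begin{equation}
L^2=\frac{v(0)}{h},\qquad r_0^2=\frac{v(x_H)}{x_H^2},\qquad Q=\int_0^{x_H}\sqrt{\frac{x^4\sigma}{v}}\,\frac{dx}{x}.
\label{data}
\end{equation}
At infinity $\phi\simeq\phi_\infty r^{-\Delta}$ with $\phi_\infty>0$. The potential is analytic on $(0,Q]$ and $C^2$ on $[0,Q]$, with $V=\Delta(\Delta-3)\phi^2/(2L^2)+o(\phi^2)$.
\end{proposition}

\begin{proof}
We have $g(1)=1-G(1)/2$. Hence the integrand in $\omega$ is analytic at $t=1$, we have $\nu<1$, and Eq.~(\ref{cond}) says $T(1)=\nu C$. With $v=\omega w$, Eq.~(\ref{veq}) reads $(1-x)w'+\nu w=T$. The integral in Eq.~(\ref{vsol}) converges because $\nu<1$. On $T(1-t+tx)$ the operator $(1-x)\partial_x$ acts as $-t\partial_t$, so one integration by parts shows that the expression in braces solves this equation. It is analytic on $(0,x_H]$.

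The function $H$ increases on $(0,1)$ and decreases on $(1,x_H]$. It is therefore positive up to the simple zero $x_H$. In Eddington-Finkelstein coordinates the metric $W(-H\,d\tau^2+2\,d\tau\,dx+d\Sigma_1^2)$ is analytic there.

Near $x=0$, call a convergent power series in $x$ and $x^{2\Delta}$ a regular function. The function $(1-x)g$ is regular and equals $1$ at $x=0$. Both $x^2S$ and $x^2G$ are $x^{2\Delta}$ times regular functions. Integrating Eq.~(\ref{veq}) shows that $v-v(0)$, and hence $x^4\sigma$, have this form too. So $\phi$ is $x^\Delta$ times a regular function that is positive at $x=0$.

The metric now has the AdS form with $L^2=v(0)/h$, and Eq.~(\ref{pot}) gives $V(0)=0$. Finally, $dV/d\phi=\Box\phi=v^{-2}(\vt-3)(vH\vt\phi)$ is also $x^\Delta$ times a regular function. Therefore $d^2V/d\phi^2\to\Delta(\Delta-3)/L^2$.
\end{proof}

\subsection{Two explicit families}

For a spherical example we take $\Delta=1$ and $G=4\kappa(1-x)+2b$ with $0<\kappa<4$. Then $g=1-\kappa x(1-x)-bx$ and
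\begin{equation}
H=h+x^2-\tfrac23(1+\kappa+b)x^3+\left(\kappa+\tfrac b2\right)x^4-\tfrac25\kappa x^5.
\label{quintic}
\end{equation}
Condition (\ref{cond}) is the quadratic equation
\begin{equation}
Cb=12\beta\left(h+\tfrac13-\tfrac{\kappa}{15}-\tfrac b6\right)(b-2\kappa)+\tfrac43\beta\,b(2-b),
\end{equation}
and we choose the root that vanishes at $\beta=0$. Equation (\ref{vsol}) then gives $W$ with no expansion in $\beta$.

At $\beta=0$ we have $g>0$ and $v=C\omega>0$ for all $x\geq0$. Also $W'/W=-(H''+2)/H'$, so Eq.~(\ref{sig}) gives
\[
\phi'^2=\frac{\cB}{H'^2}=\frac{2\kappa\,[3-2\kappa x(1-x)]}{[1-\kappa x(1-x)]^2}>0.
\]
The functions $v$ and $x^2\sigma$ are jointly continuous in $\beta$ and $x$, up to $x=0$. So Proposition~\ref{closed} applies for $|\beta|$ below a positive bound depending on $(\kappa,h,C)$. This is a three-parameter family of black holes. It contains arbitrarily large $Q$, because at $\beta=0$ we have $Q\to\infty$ as $\kappa\to4$.

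For hyperbolic horizons there is a rational solution that needs no smallness assumption.

\begin{proposition}
Let $k=-1$, $L^2>12\beta>0$ and $h>0$. Then
\begin{equation}
H=h-x^2(1+x)^2,\qquad
W=\frac{L^2h}{x^2}-\frac{2\beta+(L^2-12\beta)h}{(1+x)^2}-\beta(4x^2+4x-2)
\label{hyp}
\end{equation}
is an exact AdS black hole with a real scalar field and horizon at $x_H(1+x_H)=\sqrt h$.
\end{proposition}

\begin{proof}
Write $y=1+x$ and $W=A/x^2-K/y^2-\beta(4xy-2)$, so that $A-K=\beta(12h-2)$. We have $H''''=-24$ and $\cB=24x^2y^2$, hence $S=\beta(80x^2y^2-48h)$. The operator $W\mapsto(WH')'-2W$ sends both $x^{-2}$ and $y^{-2}$ to $-4$. It sends $2-4xy$ to $80x^2y^2-8$. This proves Eq.~(\ref{master}).

In the exterior $h\ge x^2y^2$, and so
\[
W=(L^2-12\beta)h\left(\frac1{x^2}-\frac1{y^2}\right)+2\beta\left(1-\frac1{y^2}\right)+4\beta\left(\frac{3h}{x^2}-xy\right)>0.
\]
Equation (\ref{sig}) gives
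\[
\frac{W\sigma}{6}=\frac{AK}{x^4y^4}+A\beta\,\frac{(4x+1)^2-3}{x^4}-K\beta\,\frac{(4x+3)^2-3}{y^4}+12\beta^2 .
\]
Inserting $A$ and $K$, we find
\begin{align*}
\tfrac16x^4y^4W^2\phi'^2={}&L^2(L^2-12\beta)h^2+4\beta L^2h\,x^2(9+26x+30x^2+12x^3)\\
&+4\beta^2x^4\left[10x^2+12x^3+3x^4+6h(3+12x+8x^2)\right].
\end{align*}
All coefficients are positive. Thus $\phi'$ is positive and analytic on $[0,x_H]$, and Eq.~(\ref{pot}) gives an analytic potential with $V(0)=0$.
\end{proof}

At $\beta=0$, Eq.~(\ref{hyp}) is the MTZ black hole \cite{MTZ}, with $\phi'=\sqrt6/(1+2x)$.

\subsection{Spherical black holes with prescribed parameters}

We now allow arbitrary $\beta>0$, $L$, $r_0$ and $Q$.

\begin{theorem}
\label{main}
For every $\beta>0$ and $L>0$ there is a set $\cZ\subset(0,\sqrt{2\beta})$, with no positive accumulation point, that has the following property. Let $r_0>0$ lie outside $\cZ$, let $Q>0$, and let $\Delta>0$, $\Delta\ne\frac12$, satisfy
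\begin{equation}
4\beta\Delta(2\Delta+1)<L^2.
\label{range}
\end{equation}
Then $P$, $h$ and $C$ can be chosen so that Proposition~\ref{closed} gives an exact spherical black hole with AdS radius $L$, horizon radius $r_0$ and $\phi(r_0)=Q$. Its scalar field is real and strictly monotonic, with $\phi\simeq\phi_\infty r^{-\Delta}$, and its Bach tensor is not identically zero.
\end{theorem}

Small $\Delta$ always satisfies Eq.~(\ref{range}), so the couplings are unrestricted. The values (\ref{point}) have $r_0^2=2\beta$ and $L^2=50$. They are covered for $\Delta=1$, the falloff used in Ref.~\cite{ZLZZ}, and also for $\Delta=2$ and $3$.

The idea of the proof is to spread the variation of $\phi$ over a wide range of radii. Its backreaction is then small, although $Q$ is not.

Let $H_0$, $C$ and $X$ describe the Schwarzschild-AdS solution (\ref{seed}) with radii $(r_0,L)$. On the interval $0<x\le X+1$ and for $0<\delta\leq1$, define
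\begin{equation}
\rho=\left(\frac{x}{x+\delta}\right)^{2\Delta},\qquad \ell=1+\ln\frac1\delta,\qquad
\|\psi\|_j=\sum_{i=0}^j\sup\frac{|\vt^i\psi|}{\rho}.
\end{equation}
All constants implied by $O(\cdot)$ are independent of $\delta$ and of the small parameters $\epsilon,\eta$ introduced below. We shall use these elementary facts:
\begin{itemize}
\item $\rho$ increases, $\rho/x^{2\Delta}$ decreases, $x^{2\Delta}=O(\rho)$ and $\|\rho\|_j=O(1)$;
\item $\int_0^x\rho\,dt/t=O(\ell\rho)$;
\item for $x\geq1$, the integral $\int_0^x\sqrt\rho\,dt/t$ lies between two positive multiples of $\ell$.
\end{itemize}

We write $G=\epsilon\Gamma/x^2$, $F=x\Gamma$ and $D=(1-x)F'+F$. The linearizations of Eqs.~(\ref{veq}) and (\ref{sigv}) involve the operators
\begin{align}
R[\Gamma]&=2\beta xH_0F''+\tfrac83\beta x^2D-C\Gamma,\qquad
\cD \psi=\frac{\psi-\psi(1)\rho/\rho(1)}{2(1-x)},\\
\cS[\Gamma]&=-(\vt+1)\cD R[\Gamma]-\tfrac23\beta x^3F''.
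\end{align}
They obey $\|R[\Gamma]\|_2=O(\|\Gamma\|_4)$, $\|\cD \psi\|_1=O(\|\psi\|_2)$ and $\|\cS[\Gamma]\|_0=O(\|\Gamma\|_4)$.

We first look for $\Gamma$ with $R[\Gamma](1)=0$ and $\cS[\Gamma]=\rho$. Introduce $Z$ through $xR[\Gamma]=(1-x)(2\beta Z+CF')$, and put $c=C/(2\beta)$. These two conditions become
\begin{gather}
x^2H_0F''=p\equiv(1-x)Z+\left(c-\tfrac43x^3\right)D,\nonumber\\
D'=\frac{(1-x)p}{x^2H_0},\qquad Z'=-\frac{(c+\frac23x^3)\,p}{x^2H_0}-\frac{\rho}{\beta}.
\label{sys}
\end{gather}
A \emph{zero mode} is a nonzero solution of the homogeneous system ($\rho=0$) that is analytic at $x=X$ and vanishes at $x=0$. We define $\cZ$ as the set of radii $r_0$ for which a zero mode exists. These are the static massive spin-2 perturbations familiar from Refs.~\cite{Myung,LPPS17}, but only the definition just given will be used.

\begin{lemma}
\label{zero}
The set $\cZ$ lies in $(0,\sqrt{2\beta})$ and has no positive accumulation point.
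\end{lemma}

\begin{lemma}
\label{linear}
Let $r_0\notin\cZ$ and assume Eq.~(\ref{range}). For all $\delta,\eta\in(0,1]$ there is a function $\Gamma_*=x^{2\Delta}\times(\text{polynomial})$ with
\[
\|\Gamma_*\|_4=O(1),\qquad |R[\Gamma_*](1)|\le\eta,\qquad \|\cS[\Gamma_*]-\rho\|_0\le\eta.
\]
\end{lemma}

\begin{lemma}
\label{nonlinear}
Let $\Gamma=x^{2\Delta}\times(\text{polynomial})$ have $\|\Gamma\|_4=O(1)$, and let $G=\epsilon\Gamma/x^2$ satisfy Eq.~(\ref{cond}). If $\epsilon\ell$ is sufficiently small, the functions (\ref{Hdef}) and (\ref{vsol}) obey
\[
g=1+O(\epsilon),\quad H=H_0+O(\epsilon),\quad v=C+O(\epsilon\ell),\quad
\left\|x^4\sigma/\epsilon-\cS[\Gamma]\right\|_0=O(\epsilon\ell).
\]
The estimates are locally uniform in $(C,h)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\tilde r,\tilde L)$ range over the square $|\tilde r-r_0|\le\eta$, $|\tilde L-L|\le\eta$. Take $(C,h)$ from Eq.~(\ref{seed}) for these radii. This changes the operators $R$ and $\cS$ by $O(\eta)$.

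The number
\[
R[x^n](1)=2\beta H_0(1)\,n(n+1)+\tfrac83\beta-C
\]
increases strictly with $n>0$. At the centre of the square it is therefore nonzero for one of $n=2\Delta$ and $n=2\Delta+1$. Fix this $n$ and set $\Gamma=\Gamma_*+\lambda x^n$, with $\Gamma_*$ from Lemma~\ref{linear}.

Since $\cB(1)=2G(1)-G(1)^2/2$, for $|\lambda|\le1$ we have
\[
\frac{S(1)-CG(1)}{\epsilon}=R[\Gamma](1)+O(\epsilon)=\lambda R[x^n](1)+O(\eta+\epsilon).
\]
The left side is a polynomial of degree at most two in $\lambda$, so its $\lambda$-derivative is $R[x^n](1)+O(\eta+\epsilon)$. For small $\eta$ and $\epsilon$, condition (\ref{cond}) thus has a unique root in $[-1,1]$. This root is $O(\eta+\epsilon)$ and is continuous in $(\tilde r,\tilde L,\epsilon)$.

Lemma~\ref{nonlinear} now gives $x^4\sigma=\epsilon\rho\,[1+O(\eta+\epsilon\ell)]$. Fix $\eta$, independently of $\delta$, so that
\begin{equation}
\tfrac12\epsilon\rho\le x^4\sigma\le2\epsilon\rho
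\end{equation}
whenever $\epsilon\ell$ is small. Then all hypotheses of Proposition~\ref{closed} hold. By Eq.~(\ref{data}), the resulting black hole has parameters
\[
\hat r=\tilde r+O(\epsilon\ell),\qquad \hat L=\tilde L+O(\epsilon\ell),\qquad
K_1\sqrt\epsilon\,\ell\le\hat Q\le K_2\sqrt\epsilon\,\ell,
\]
where $0<K_1<K_2$ do not depend on $\delta$. These parameters are continuous in $(\tilde r,\tilde L,\epsilon)$, by dominated convergence in the case of $\hat Q$.

Finally, let $\sqrt\epsilon$ range between $Q/(2K_2\ell)$ and $2Q/(K_1\ell)$. Then $\epsilon\ell=O(1/\ell)$, which tends to zero as $\delta\to0$. For small $\delta$, each of $\hat r-r_0$, $\hat L-L$ and $\hat Q-Q$ takes opposite signs on the corresponding pair of faces of the parameter box. The Poincar\'e-Miranda theorem states that continuous functions with this property have a common zero. This gives the required black hole.

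Its Bach tensor is not identically zero, because $H''''=(x^3G)''/x$ vanishes identically only for $P=0$, which would give $\sigma=0$.
\end{proof}

\section{Conclusions and discussions}
\label{conc}

The static Einstein-Weyl-scalar equations reduce to the linear equation (\ref{master}), and Eq.~(\ref{vsol}) is its solution regular at the photon sphere. This formula yields exact spherical AdS black holes for every $\beta>0$, $\Lambda<0$ and $Q>0$. All radii $r_0\ge\sqrt{2\beta}$ are covered, as are all smaller radii outside a discrete set. In particular, exact black holes with $1/r$ hair exist at the parameter values of Ref.~\cite{ZLZZ}. By Eq.~(\ref{indicial}), their $g_{tt}$ must differ from that of Schwarzschild-AdS.

As in Ref.~\cite{ZLZZ}, the potential is reconstructed and depends on the solution. We do not claim existence for a potential given in advance. The families (\ref{quintic}) and (\ref{hyp}) are fully explicit. The polynomial in Theorem~\ref{main} comes from an approximation argument, and we have not computed its coefficients or degree. That approximation only selects the free function, so the field equations still hold exactly.

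We have not treated the radii in $\cZ$, nor decided whether the MGD ansatz has exact solutions with the other tails allowed by Eq.~(\ref{indicial}). The thermodynamics and stability of the new black holes also remain to be studied.

\section*{APPENDIX}

We first record the local properties of the system (\ref{sys}). Differentiating $p$ gives
\begin{equation}
(H_0p)'=-H_0\left[Z+4x^2D+(1-x)\rho/\beta\right].
\label{peq}
\end{equation}
The coefficient matrix has rank one and trace $-H_0'/H_0$. Hence $x=X$ is a regular singular point with exponents $0$ and $-1$. Let $Y_2=(D_2,Z_2)$ be the homogeneous solution analytic there. It has $p(X)=0$, and we can normalize it by $D_2(X)=1$.

Near $x=0$ we use the variables $(p/x,Z)$, with $D=[p-(1-x)Z]/(c-\frac43x^3)$. By Eqs.~(\ref{sys}) and (\ref{peq}), the $\vt$-derivative of this pair equals an analytic matrix times the pair, plus a source that is $\rho$ times an analytic vector. At $x=0$ the matrix is
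\[
\begin{pmatrix}-1&-1\\-c/h&0\end{pmatrix}.
\]
Its eigenvalues solve $e(e+1)=c/h=L^2/(2\beta)$. They satisfy $e_+>0$ and $e_-=-1-e_+$, and Eq.~(\ref{range}) says $2\Delta<e_+$.

Let $Y_1=(D_1,Z_1)$ be the homogeneous solution with $D_1\simeq x^{e_+}$. It has $p\simeq he_+xD_1$. Every homogeneous solution is $O(x^{e_-})$. The Wronskian is $D_1Z_2-D_2Z_1=w_0/H_0$, and $r_0\in\cZ$ exactly when $w_0=0$.

\subsection*{Proof of Lemma~\ref{zero}}

Since $c=X^2r_0^2/(2\beta)$, the condition $r_0^2\geq2\beta$ means $c\ge X^2$. Assume this, and suppose that a zero mode exists.

We first show that $D$ has no zero on $(0,X]$. Put
\[
J=\frac{H_0p}{1-x}=\frac{x^2H_0^2D'}{(1-x)^2}.
\]
Equation (\ref{peq}) gives
\[
J'=\frac{H_0\,m\,D}{(1-x)^2},\qquad m=c-4x^2+\tfrac83x^3\ge c-\tfrac43>0.
\]
We may take $D$ and $J$ positive near $x=0$. Both then increase on $(0,1)$. On $(1,X]$ we have $J(X)=0$ and $D(X)\neq0$, so $|D|$ increases as $x$ decreases to $1$. Hence $D>0$ on $(0,X]$.

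Now put $y=p/D$ and $\xi=-c-Z/D$. The system (\ref{sys}) becomes
\begin{equation}
\xi'=\frac{y(y+2x^3)}{x^2H_0},\qquad y=cx-\tfrac43x^3+(x-1)\xi.
\label{ric}
\end{equation}
Let $N(x)=X^2-X+Xx-\frac43x^2$. It is concave and positive at $0$ and $X$, so it is positive on $[0,X]$. We claim that
\begin{equation}
N(N+2x^2)>XH_0\qquad\text{on }[0,X].
\label{barrier}
\end{equation}
Set $t=x/X\in[0,1]$ and $s=1-1/X>\frac13$, and use $h=X^2(\frac23X-1)$. Then
\[
\frac{N(N+2x^2)-XH_0}{X^4}=\left(s^2-s+\tfrac13\right)+2st+\tfrac13st^2-\tfrac89t^4
\ \ge\ t^4\left(s-\tfrac13\right)\left(s+\tfrac53\right).
\]
Here we used $s^2-s+\frac13>0$, which also covers $t=0$. This proves the claim.

As $x\to0$ we have $\xi/x\to\xi_1=c-he_+=he_+^2$, so $h\xi_1=(c-\xi_1)^2$. If $\xi_1\le X$, then $h\xi_1\ge N(0)^2>Xh$, which is absurd. Thus $\xi>Xx$ near $x=0$.

At a first point of $(0,X)$ where $\xi=Xx$, we would have $\xi'\le X$. But there $y\ge xN$, so Eqs.~(\ref{ric}) and (\ref{barrier}) give $\xi'>X$. Hence $\xi(X)\ge X^2$ and $y(X)\ge XN(X)>0$. This contradicts $p(X)=0$.

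Finally, fix $\beta$ and $L$. The exponents $e_\pm$ are then fixed, and the Frobenius solutions $Y_1$ and $Y_2$ depend analytically on $r_0>0$. So does $w_0$. It is not identically zero, so its zeros are isolated. \hfill$\square$

\subsection*{Proof of Lemma~\ref{linear}}

Since $w_0\ne0$, variation of constants gives the following solution of Eq.~(\ref{sys}):
\begin{equation}
(D,Z)=-\frac{1}{\beta w_0}\left[Y_1(x)\int_x^XD_2H_0\rho\,dt+Y_2(x)\int_0^xD_1H_0\rho\,dt\right].
\end{equation}
For $t\ge x$ we have $\rho(t)\le\rho(x)(t/x)^{2\Delta}$, and for $t\le x$ we have $\rho(t)\le\rho(x)$. Together with $2\Delta<e_+$ and $e_++e_-=-1$, this gives $D,Z=O(\rho)$ on $(0,1]$.

The solution is bounded as $x\to X$, because $Y_1=O(1/H_0)$ while the first integral is $O(H_0^2)$. No exponent at $X$ is a positive integer, so an analytic particular solution exists there. Our solution differs from it by a multiple of $Y_2$. It is therefore analytic at $X$ and extends to $X+1$. Its derivatives on $[\frac12,X+1]$ are bounded uniformly in $\delta$, since $\rho$ is uniformly bounded on a fixed complex neighbourhood of that interval.

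Near $x=0$, integrating Eq.~(\ref{peq}) gives $p=O(x\rho)$. Differentiating the system for $(p/x,Z)$ then shows that all $\vt$-derivatives of $p/x$, $Z$ and $D$ are $O(\rho)$.

Define $F=(1-x)\int_0^xD\,(1-t)^{-2}dt$ for $x<1$, and continue it by $F''=p/(x^2H_0)$. Then $(1-x)F'+F=D$ everywhere. Thus $\Gamma=F/x$ satisfies $R[\Gamma](1)=0$, $\cS[\Gamma]=\rho$ and $\|\Gamma\|_4=O(1)$.

It remains to approximate $\Gamma$ at fixed $\delta$. Then $\rho$ is $x^{2\Delta}$ times an analytic function, and $e_-<2\Delta<e_+$. The Frobenius expansion at $x=0$ shows that $U=x^{-2\Delta}\Gamma$ and its $\vt$-derivatives are continuous on $[0,X+1]$. By the Weierstrass theorem, $(\vt+1)^4U$ is a uniform limit of polynomials. The operator $(\vt+1)^{-1}\psi=x^{-1}\int_0^x\psi\,dt$ preserves polynomials and does not increase the supremum norm.

Hence $\Gamma$ is a limit, in the norm $\|\cdot\|_4$, of functions $x^{2\Delta}\times(\text{polynomial})$. The operators $R$ and $\cS$ are bounded, so a close enough approximant serves as $\Gamma_*$. \hfill$\square$

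\subsection*{Proof of Lemma~\ref{nonlinear}}

Equation (\ref{Hdef}) gives $g=1-\epsilon\gamma$, where
\[
\gamma=\frac{x}{2(1-x)}\int_x^1\frac{\Gamma}{t^2}\,dt.
\]
The functions $\gamma$, $\vt\gamma$ and $\vt^2\gamma$ are $O(1)$. Hence $g-1$, $H-H_0$ and their first two $\vt$-derivatives are $O(\epsilon)$.

Next, $H''''=\epsilon F''/x$ and $D'=(1-x)F''$, so
\[
\cB=2\epsilon D-2\epsilon^2\int_0^x(1-t)\gamma F''\,dt.
\]
Since $F''=O(\rho/x)$, the last integral is $O(\ell)$ in the norm $\|\cdot\|_2$. Therefore
\begin{equation}
\left\|x^2S/\epsilon-2\beta xH_0F''-\tfrac83\beta x^2D\right\|_2=O(\epsilon\ell).
\label{Sest}
\end{equation}

On $[\frac12,X+1]$ we have $\nu=O(\epsilon)$, and both $\omega-1$ and $T$ are $O(\epsilon)$ in $C^2$. For $x$ in this interval the argument $1-t+tx$ in Eq.~(\ref{vsol}) stays in it. Thus $v=C+O(\epsilon)$ in $C^2$ there.

On $(0,\frac12]$, Eq.~(\ref{veq}) gives $|\vt v|=O(\epsilon\rho)(1+|v|)$. Gronwall's inequality yields $v=C+O(\epsilon\ell)$. Equation (\ref{veq}) and its derivative then give $\vt v,\ \vt^2v=O(\epsilon\rho)$.

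Put $E=x^2S/\epsilon-\Gamma v$. These bounds and Eq.~(\ref{Sest}) give $\|E-R[\Gamma]\|_2=O(\epsilon\ell)$. Condition (\ref{cond}) says $E(1)=0$, so Eq.~(\ref{veq}) is exactly $g\,\vt v=\epsilon\,\cD E$. It follows that
\[
\left\|\vt v/\epsilon-\cD R[\Gamma]\right\|_1=O(\epsilon\ell).
\]
We insert this into Eq.~(\ref{sigv}). The term $(\vt v)^2/v$ is $O(\epsilon^2\rho)$, and $x^4H''''=\epsilon x^3F''$. This gives the stated estimate for $\sigma$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Stelle} K.~S.~Stelle, Phys.\ Rev.\ D {\bf 16}, 953 (1977).

\bibitem{LPPS} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, Phys.\ Rev.\ Lett.\ {\bf 114}, 171601 (2015).

\bibitem{Podolsky} J.~Podolsk\'y, R.~\v{S}varc, V.~Pravda and A.~Pravdov\'a, ``Explicit black hole solutions in higher-derivative gravity,'' arXiv:1806.08209.

\bibitem{Pravda} V.~Pravda, A.~Pravdov\'a, J.~Podolsk\'y and R.~\v{S}varc, ``Black holes and other spherical solutions in quadratic gravity with a cosmological constant,'' arXiv:2012.08551.

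\bibitem{GJ} K.~Goldstein and V.~Jejjala, ``A computer assisted existence proof for a non-Schwarzschild black hole in Einstein--Weyl gravity,'' arXiv:2609.21797.

\bibitem{BL} O.~Bechmann and O.~Lechtenfeld, ``Exact black-hole solution with self-interacting scalar field,'' arXiv:gr-qc/9502011.

\bibitem{Cadoni} M.~Cadoni, S.~Mignemi and M.~Serra, ``Exact solutions with AdS asymptotics of Einstein and Einstein-Maxwell gravity minimally coupled to a scalar field,'' arXiv:1107.5979.

\bibitem{Anabalon} A.~Anabal\'on, ``Exact hairy black holes,'' arXiv:1211.2765.

\bibitem{MTZ} C.~Mart\'inez, R.~Troncoso and J.~Zanelli, Phys.\ Rev.\ D {\bf 70}, 084035 (2004), arXiv:hep-th/0406111.

\bibitem{Sultana20} J.~Sultana, ``Hairy black holes in Einstein-Weyl gravity,'' Phys.\ Rev.\ D {\bf 101}, 084027 (2020).

\bibitem{Wang} X.-J.~Wang, G.~Fu, P.~Liu, X.-M.~Kuang, B.~Wang and J.-P.~Wu, ``Black holes with scalar hair: Extending from and beyond the Schwarzschild solution,'' arXiv:2307.13440.

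\bibitem{Caceres} N.~C\'aceres {\it et al.}, ``Quadratic gravity and conformally coupled scalar fields,'' arXiv:2001.01478.

\bibitem{Ovalle} J.~Ovalle {\it et al.}, ``Einstein-Klein-Gordon by gravitational decoupling,'' arXiv:1811.08559.

\bibitem{Sultana21} J.~Sultana, ``Gravitational decoupling in higher order theories,'' Symmetry {\bf 13}, 1598 (2021).

\bibitem{ZLZZ} M.~Zhang, S.-Y.~Li, D.-C.~Zou and C.-M.~Zhang, ``Analytical approximate solutions of AdS black holes in Einstein-Weyl-scalar gravity,'' arXiv:2308.03506.

\bibitem{Myung} Y.~S.~Myung, ``Instability of Schwarzschild-AdS black hole in Einstein-Weyl gravity,'' arXiv:1308.1455.

\bibitem{LPPS17} H.~L\"u, A.~Perkins, C.~N.~Pope and K.~S.~Stelle, ``Lichnerowicz modes and black hole families in Ricci quadratic gravity,'' arXiv:1704.05493.

\end{thebibliography}

\end{document}
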